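\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{cntexample}[theorem]{Counterexample}
\newtheorem*{cntexample*}{Counterexample}

\title{Instability of shocks for systems of conservation laws with rough flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

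\begin{document}
\maketitle

\begin{abstract}
We show that the pathwise theory of scalar conservation laws with rough flux does not extend to strictly hyperbolic systems, even in one dimension and for data of arbitrarily small variation. The behaviour of a weak shock is decided by the signs of explicit second derivatives of the flux. If they are all positive, the solution is a Lipschitz function of the driving path. If one is negative, arbitrarily small paths drive the solution a fixed distance away from an arbitrarily weak shock, and almost surely so do infinitely many Wong--Zakai approximations of Brownian motion. For the Euler equations of an ideal gas the two cases are $\gamma<5/3$ and $\gamma>5/3$, and in the second case no compact set of states confines the solutions. Two further counterexamples show that the loss of bounds can occur for every approximation of the Brownian path, and that continuity in the path can fail even for bounded solutions.
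\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

Conservation laws with rough flux,
\begin{equation}\label{eq:main}
\dd u+\partial_x f(u)\circ \dd z=0,\qquad u(0)=u_0,
\end{equation}
where $z$ is a continuous path such as a Brownian motion, are well understood when $u$ is scalar, see for example \cite{LPS13,LPS14,GS15,GS17,HKRS,DGHT}. For a piecewise linear path, \eqref{eq:main} is solved by running the entropy semigroup of $f$ while $z$ increases and that of $-f$ while $z$ decreases. The pathwise theory of Lions, Perthame and Souganidis \cite{LPS13} rests on two properties of these solutions. They obey bounds that do not depend on the path, and they are continuous in $L^1$ with respect to uniform convergence of the path.

For strictly hyperbolic systems and data of small variation, both semigroups exist and are Lipschitz in $L^1$ \cite{Glimm,BLY,Bressan}. Moreover, a classical solution of \eqref{eq:main} depends on the path only through its current value. It is therefore natural to ask whether the pathwise theory extends to small solutions of systems in the presence of shocks. To our knowledge this question has not been answered in the literature. We show that the answer is negative, already for gas dynamics.

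Let $r_k$ and $\ell_k$ be the right and left eigenvectors of $Df$, normalized as in Assumption~\ref{ass}, and set
\begin{equation}\label{eq:b}
b_{ji}:=\ell_j\cdot D^2f(r_i,r_i),\qquad j\ne i.
\end{equation}
The main result can be summarized as follows.

\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:euler} below]
Let $u_0$ be a sufficiently weak shock of a genuinely nonlinear family $i$, close to a state $\bar u$.
\begin{enumerate}[1)]
\item If $b_{ji}(\bar u)>0$ for all genuinely nonlinear $j\neq i$, then the solution is a Lipschitz function of the path.
\item If $b_{ji}(\bar u)<0$ for some genuinely nonlinear $j\ne i$, then there is a ball around $\bar u$, independent of the strength of the shock, which the solution leaves for suitable arbitrarily small paths. Almost surely, it also leaves this ball for infinitely many Wong--Zakai approximations of Brownian motion.
\end{enumerate}
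For an ideal gas, 1) holds if $\gamma<5/3$. If $\gamma>5/3$, then 2) holds with any compact set of states in place of the ball.
\end{theorem*}

The mechanism is the following. When the path turns back, a shock of strength $\sigma$ opens into a rarefaction fan, accompanied by waves of size $\sigma^3$ in the other families. If none of these is a shock, the evolution is reversible and the returning path restores the original jump exactly. If one of them is a shock, it comes back as a rarefaction, and the main shock forms again in the middle of that rarefaction. The state in front of the main shock has then moved by an amount of order $\sigma^3$. Smaller and smaller loops repeat this displacement, and about $\sigma^{-3}$ of them have an effect of order one.

The main difficulty is that the shock has to survive all these loops. Since $\sigma^{-3}$ errors are added up, its strength may change by only $O(\sigma^4)$ in each loop. This is smaller than the change caused by either half of the loop. It also concerns the one-sided limits at a single point, which $L^1$ stability does not control. We obtain it by combining $L^1$ comparison with a front tracking argument, which shows that all but $O(\sigma^4)$ of the returning wave merges into one front before the small rarefaction has passed.

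The probabilistic statement in the theorem uses a particular approximation of the Brownian path. For a triangular system we remove this restriction.

\begin{cntexample*}[Counterexample \ref{cex:brownian} below]
There is a genuinely nonlinear $2\times2$ system with arbitrarily small Riemann data such that, almost surely, the solutions driven by \emph{any} sequence of piecewise linear paths converging uniformly to the Brownian path tend to infinity in $L^\infty$.
\end{cntexample*}

Counterexample~\ref{cex:L1} shows that continuity in the path can fail as well, even when the solutions stay bounded. We do not treat the borderline case $\gamma=5/3$. Our positive result concerns a single shock, and our negative results do not exclude a theory of unbounded solutions for gas dynamics.

\medskip\noindent\textbf{Overview of the paper:}
Section~\ref{sec:2} fixes the notion of solution and states the main results. Section~\ref{sec:3} describes the time reversal of a weak shock, proves the stable case and derives the front tracking estimates. Section~\ref{sec:4} contains the central estimate, on the effect of one loop. It is iterated in Section~\ref{sec:5}. The two counterexamples are given in Section~\ref{sec:6}.

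\subsection{Literature}

\textbf{Scalar equations with rough flux:}
Pathwise entropy solutions were introduced in \cite{LPS13} and extended to spatially dependent fluxes in \cite{LPS14,GS15,DGHT}. Regularizing effects and long-time behaviour are studied in \cite{GS17,GG}. Closest to our work are the results of Hoel, Karlsen, Risebro and Storr{\o}sten \cite{HKRS} and of Gassiat, Gess, Lions and Souganidis \cite{GGLS}. They show that, for a convex scalar flux or Hamiltonian, the loops of the path cancel and only its successive extrema matter. Our stable case is an instance of the same cancellation, and our unstable case measures its defect. Their results are used in Section~\ref{sec:6}.

\medskip\noindent\textbf{Hyperbolic systems:}
For $z(t)=t$, data of small variation have global solutions that stay small \cite{Glimm}. These solutions are stable and unique \cite{BLY,Bressan,BB,BDL}. The examples of amplification and blow-up in \cite{JMR,Jenssen,BJ} necessarily start from data of large variation, whereas our datum is one arbitrarily weak jump. A shock that advances in a non-uniform way and thereby excites another family is also the source of the instability of the Godunov scheme found in \cite{BBJ}. Counterexample~\ref{cex:L1} is of a similar nature.

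\medskip\noindent\textbf{Wave interactions:}
The coefficients \eqref{eq:b} are classical. Their positivity is the shock interaction condition of Smoller and Johnson \cite{SJ}, under which two merging shocks emit a rarefaction in the other family. The role of $\gamma=5/3$ for overtaking shocks goes back to von Neumann; see \cite{CEJ} for a complete account. What is new here is that the same signs decide whether a weak shock obeys bounds independent of the path.

\section{Hyperbolic systems: Main results on stability and instability}\label{sec:2}

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[1)]
\item (Flux) $\Omega\subset\R^n$ is open and $f\in C^\infty(\Omega;\R^n)$. The matrix $Df$ has real eigenvalues $\lambda_1<\dots<\lambda_n$ and smooth right and left eigenvectors with $\ell_k\cdot r_m=\delta_{km}$.
\item (Characteristic families) Each family is either genuinely nonlinear, with $D\lambda_k\,r_k\equiv1$, or linearly degenerate, with $D\lambda_k\,r_k\equiv0$.
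\item (Paths) Paths are continuous, $z(0)=0$, and $M(t):=\max_{[0,t]}z$. We write $W$ for a standard Brownian motion and $W^m$ for its piecewise linear interpolation with mesh $2^{-m}$.
\end{enumerate}
\end{assumption}

For a genuinely nonlinear family $i$, an \emph{$i$-shock} is a pair $(u^-,u^+)$ of nearby left and right states joined by the $i$-th Hugoniot curve, with \emph{strength}
\[
\sigma:=\lambda_i(u^-)-\lambda_i(u^+)>0 .
\]
We identify it with the function equal to $u^\pm$ for $\pm x>0$.

For a function $v$ of small total variation, $S_dv$ denotes the standard semigroup of $f$ at time $d$ if $d\ge0$, and that of $-f$ at time $|d|$ if $d\le0$. We use the following facts from \cite[Chapters 7--9]{Bressan}; for the last one see also \cite[Theorem 1.1]{BDL}. The smallness threshold and all constants are locally uniform in $\Omega$.
\begin{enumerate}[(S1)]
\item $S_dv$ is the limit in $L^1_{\rm loc}$ of front tracking approximations, locally uniformly in $d$. It is invariant under translations in $x$ and dilations of $(d,x)$.
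\item For $a<b$,
$\|S_dv-S_dv'\|_{L^1(a,b)}\le C\|v-v'\|_{L^1(a-C|d|,\,b+C|d|)}$.
\item An $L^1_{\rm loc}$-continuous weak solution of small variation, all of whose jumps are admissible, is a trajectory of the semigroup.
\end{enumerate}

Each reversal of the path can increase the total variation, so the operators $S_d$ cannot be composed indefinitely on the whole line. We therefore ask only that a solution agree with $S$ wherever $S$ applies. For each compact $\K\subset\Omega$ fix a bound $\Lambda=\Lambda(\K)$ for the speed of propagation. Any sufficiently large number is allowed.

\begin{definition}\label{def:sol}
Let $z$ be piecewise linear. A \emph{$\K$-valued solution} of \eqref{eq:main} on $[0,T]$ is a weak solution $u\in C([0,T];L^1_{\rm loc})$ of $\partial_tu+\dot z\,\partial_xf(u)=0$, with values in $\K$, which has the following property. If $z$ is linear on $[t_1,t_2]$ with increment $d$, and $u(t_1)$ coincides on $(a,b)$ with a function $v$ in the domain of $S$, then
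\[
u(t_2)=S_dv\quad\text{on }(a+\Lambda|d|,\,b-\Lambda|d|).
\]
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumption~\ref{ass} hold, let $\bar u\in\Omega$, and let $i$ be a genuinely nonlinear family.
\begin{enumerate}[1)]
\item Suppose that $b_{ji}(\bar u)>0$ for every genuinely nonlinear $j\ne i$. Let $u_0$ be an $i$-shock of strength $\sigma$ with states sufficiently close to $\bar u$. Then every piecewise linear path $z$ has a unique solution $u^z$, and
\[
\TV(u^z(t))\le C\sigma,\qquad \|u^z(t)-u^{z'}(t)\|_{L^1(\R)}\le C\sigma\sup_{[0,t]}|z-z'| .
\]
In particular, $z\mapsto u^z$ extends to all continuous paths.
\item Suppose that $b_{ji}(\bar u)<0$ for some genuinely nonlinear $j\ne i$. Then there is a closed ball $\K$ centred at $\bar u$ such that the following holds for every $i$-shock $u_0$ with states sufficiently close to $\bar u$.
\begin{enumerate}[(a)]
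\item For every $T>0$, the piecewise linear paths that have no $\K$-valued solution on $[0,T]$ are dense among the continuous paths.
\item Almost surely, for every $T>0$, there are infinitely many $m$ such that $W^m$ has no $\K$-valued solution on $[0,T]$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The non-existence in 2) comes from actual growth of the solution. The proof exhibits nested domains of determinacy in which the solution is given by $S$, and in the last of which it takes values outside $\K$.

Our main example is the Euler system of an ideal gas in Lagrangian coordinates. With specific volume $\mathsf v$, velocity $\mathsf u$, total energy $E$ and $\gamma>1$, it is given by
\begin{equation}\label{eq:euler}
u=(\mathsf v,\mathsf u,E),\qquad f(u)=(-\mathsf u,\,p,\,p\mathsf u),\qquad p=\frac{\gamma-1}{\mathsf v}\Big(E-\frac{\mathsf u^2}2\Big),
\end{equation}
on $\Omega=\{\mathsf v>0,\ p>0\}$.

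\begin{theorem}\label{thm:euler}
Consider \eqref{eq:euler}. Let $u_0$ be a $1$-shock or a $3$-shock with states sufficiently close to a given $\bar u\in\Omega$. If $\gamma<5/3$, the conclusion of Theorem~\ref{thm:main} 1) holds. If $\gamma>5/3$, then (a) and (b) hold, for this fixed $u_0$, for every compact set $\K\subset\Omega$.
\end{theorem}

\section{Time reversal of a weak shock}\label{sec:3}

In this section $(u^-,u^+)$ is an $i$-shock of small strength $\sigma$ and speed $s$. All constants are uniform for $u^+$ in a compact subset of $\Omega$. We first describe the waves created by a reversal of the path. We then identify a class of profiles that is preserved in both time directions.

\subsection{The reversed Riemann problem}

Let $R_k(\beta)$ be the flow of the vector field $r_k$. By the inverse function theorem there are unique small numbers $\beta_1,\dots,\beta_n$ such that
\begin{equation}\label{eq:omega}
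\omega_n=u^-,\qquad \omega_{k-1}=R_k(\beta_k)\,\omega_k,\qquad \omega_0=u^+ .
\end{equation}
The families appear from left to right in the order $n,\dots,1$, as in a Riemann problem for $-f$.

\begin{lemma}\label{lem:beta}
We have $\beta_i=-\sigma+O(\sigma^3)$ and, for $k\ne i$,
\[
\beta_k=-\frac{b_{ki}}{12(\lambda_k-\lambda_i)^2}\bigg|_{u^+}\sigma^3+O(\sigma^4).
\]
\end{lemma}

\begin{proof}
Hugoniot curves and integral curves have second order contact. Hence $\beta_i=-\sigma+O(\sigma^3)$ and $\beta_k=O(\sigma^3)$ for $k\neq i$. Also $s=\lambda_i(u^*)+O(\sigma^2)$, where $u^*$ is the midpoint of the $i$-th arc in \eqref{eq:omega}. Integrating along the arcs, the Rankine--Hugoniot condition becomes
\[
\sum_{m=1}^n\int_0^{\beta_m}\big((\lambda_m-s)r_m\big)\big(R_m(\beta)\omega_m\big)\,\dd\beta=0 .
\]
Multiply by $\ell_k(u^*)$, $k\neq i$. On the $i$-th arc, with the parameter $\xi$ measured from $u^*$, the integrand is $\xi^2\,\ell_k\cdot(Dr_i\,r_i)+O(\sigma^3)$. Therefore
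\[
(\lambda_k-\lambda_i)\beta_k=\frac{\sigma^3}{12}\,\ell_k\cdot(Dr_i\,r_i)+O(\sigma^4).
\]
Differentiating $Df\,r_i=\lambda_ir_i$ along $r_i$ gives $b_{ki}=(\lambda_i-\lambda_k)\,\ell_k\cdot(Dr_i\,r_i)$, and the claim follows.
\end{proof}

For $\tau<0$ we define a profile $U(\tau,\cdot)$ by joining the constant states $\omega_k$ and $\omega_{k-1}$ as follows.
\begin{itemize}
\item If $k$ is linearly degenerate, we use a contact discontinuity at $x=\lambda_k(\omega_k)\tau$.
\item If $k$ is genuinely nonlinear and $\beta_k\le0$, we use the centred compression wave $\lambda_k(U)=x/\tau$. This includes $k=i$.
\item If $k$ is genuinely nonlinear and $\beta_k>0$, we use, for $\tau\ge-1$, the rarefaction wave
\begin{equation}\label{eq:fan}
\lambda_k(U)=\mu_k+\frac{x-\mu_k\tau}{1+\tau}\quad\text{for }|x-\mu_k\tau|\le\tfrac12(1+\tau)\beta_k,
\qquad \mu_k:=\tfrac12\big(\lambda_k(\omega_k)+\lambda_k(\omega_{k-1})\big),
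\end{equation}
which starts from a jump at $\tau=-1$.
\end{itemize}
The $k$-wave lies within distance $C\sigma|\tau|+C\sigma^3$ of $\lambda_k(u^+)\tau$. Thus, for a large constant $K_0$, the waves are disjoint for
\[
-1\le\tau\le\tau_0:=-K_0\sigma^3 .
\]
By (S3), $U$ is a trajectory of the semigroup of $f$ on this interval.

\begin{proof}[Proof of Theorem \ref{thm:main} 1)]
By Lemma~\ref{lem:beta}, waves of the form \eqref{eq:fan} do not occur. So $U$ is self-similar and defined for all $\tau\le0$, with $U(0)=u_0$. For $\tau<0$ it consists of continuous waves and contact discontinuities, which are admissible in both time directions. By (S3), $S_dU(\tau)=U(\tau+d)$ whenever $\tau\le0$ and $\tau+d\le0$. Moreover, $S_du_0=u_0(\cdot-sd)$ for $d\ge0$. Hence the solution is
\[
u^z(t,x)=U\big(z(t)-M(t),\,x-sM(t)\big).
\]
The estimates follow from $\TV(U(\tau))\le C\sigma$ and $\|U(\tau)-U(\tau')\|_{L^1}\le C\sigma|\tau-\tau'|$.
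\end{proof}

\subsection{Front tracking estimates}

Near $u^+$ we use the coordinates $w:=\ell_i(u^+)\cdot(u-u^+)$ and $y=(y_k)_{k\ne i}$. Here $y_k$ is constant along the integral curves of $r_i$ and equals $\ell_k(u^+)\cdot(u-u^+)$ on $\{w=0\}$. Let $\TV^+$ denote the positive variation. We write $v\in\CC(K)$ if $|v(\pm\infty)-u^\pm|\le\sigma^9$ and
\[
\TV(w(v))\le K\sigma,\qquad \TV^+(w(v))\le K\sigma^4,\qquad \TV(y(v))\le K\sigma^3 .
\]

We use the front tracking scheme of \cite[Chapter 7]{Bressan} with accuracy $\nu\le\sigma^{10}$. Rarefaction fronts have size at most $\nu$, speeds are exact up to $O(\nu)$, and the non-physical fronts have total strength at most $\nu$. For both $f$ and $-f$, a $k$-front has signed strength $\alpha$ if its jump is $\alpha r_k+O(\alpha^2)$. When fronts of strengths $\alpha$ and $\alpha'$ interact, the outgoing strength in each family differs from the incoming one by at most
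\begin{equation}\label{eq:interaction}
C|\alpha\alpha'|\ \text{ in general,}\qquad C|\alpha\alpha'|\big(|\alpha|+|\alpha'|\big)\ \text{ if they belong to the same family.}
\end{equation}
An incoming family leaves an interaction as at most one front. We call a front \emph{transversal} if it is not an $i$-front; this includes the non-physical fronts.

\begin{lemma}\label{lem:ft}
Let $v\in\CC(K)$, with $\sigma$ small depending on $K$. Start the scheme for $f$ or $-f$ from a step function obtained by sampling $v$ at finitely many points. Mark any of the initial $i$-fronts, and mark an outgoing $i$-front whenever one of the incoming fronts is marked. Then, at all times and with $C=C(K)$:
\begin{enumerate}[1)]
\item the transversal fronts have total strength at most $C\sigma^3$;
\item the $i$-fronts of positive strength have total strength at most $C\sigma^4$;
\item the total strength of the unmarked $i$-fronts is at most twice its initial value plus $C\sigma^4$.
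\end{enumerate}
In particular, there is $K'=K'(K)$ such that $S_dv\in\CC(K')$ for all $d\in\R$.
\end{lemma}

\begin{proof}
Consider a jump between states within $C\sigma$ of $u^+$, resolved into waves of strengths $\alpha_k$. Put $\alpha_\perp=\sum_{k\ne i}|\alpha_k|$. By the choice of coordinates,
\begin{equation}\label{eq:jumps}
\Delta w=(1+O(\sigma))\alpha_i+O(\sigma\alpha_\perp),\qquad \Delta y_k=\alpha_k+O\big(\sigma\alpha_\perp+|\alpha_i|^3\big).
\end{equation}
Sampling does not increase any of the variations, so 1) and 2) hold initially.

By Glimm's estimates the total strength stays below $C\sigma$, and the sum of $|\alpha\alpha'|$ over all interactions is at most $C\sigma^2$. Let $Q'$ be the part of Glimm's interaction potential that comes from pairs containing a transversal front. Initially $Q'\le C\sigma^4$. By \eqref{eq:interaction}, an interaction of two $i$-fronts increases $Q'$ by at most $C\sigma^2|\alpha\alpha'|$. Any other interaction decreases $Q'$ by at least $(1-C\sigma)|\alpha\alpha'|$. Hence
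\begin{equation}\label{eq:mixed}
\sum_{\text{interactions involving a transversal front}}|\alpha\alpha'|\le C\sigma^4 .
\end{equation}
An interaction of two $i$-fronts creates transversal fronts of strength at most $C\sigma|\alpha\alpha'|$. Together with \eqref{eq:mixed}, this proves 1).

Let $P$ be the quantity in 2) or in 3). The interactions in \eqref{eq:mixed} increase $P$ by at most $C\sigma^4$ in total. At an interaction of two $i$-fronts, the error in \eqref{eq:interaction} is smaller than $\min(|\alpha|,|\alpha'|)$. So $P$ can increase only if both incoming fronts are counted in $P$, and then by a factor of at most $1+C|\alpha\alpha'|$. The product of all these factors is at most $2$. This proves 2) and 3).

The last assertion follows from 1), 2), \eqref{eq:jumps} and the lower semicontinuity of $\TV$ and $\TV^+$ as $\nu\to0$.
\end{proof}

\section{Estimates for a single loop}\label{sec:4}

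The next proposition is the central estimate. It shows that one loop of the path moves the right state of a shock by a definite multiple of $\sigma^3$, while the strength changes only at fourth order.

\begin{proposition}\label{prop:loop}
Let $j<i$ be genuinely nonlinear families with $b_{ji}<0$ on a compact set $\K\subset\Omega$. There are $\sigma_*,c,C>0$ with the following property. Suppose that $v$ has at $x=0$ an $i$-shock $(u^-,u^+)$ with $u^+\in\K$ and strength $\sigma\le\sigma_*$, and that $\TV(v;\R\setminus\{0\})\le\sigma^9$. Then, for $\theta$ in a subset of $(0,1)$ of positive measure, $S_{1+\theta}S_{-1}v$ has at some point of $[-1,1]$ an $i$-shock $(\hat u^-,\hat u^+)$ of strength $\hat\sigma$ such that
\begin{equation}\label{eq:loop}
\begin{aligned}
|\hat\sigma-\sigma|&\le C\sigma^4, & |\hat u^+-u^+|&\le C\sigma^3,\\
|\ell_i(u^+)\cdot(\hat u^+-u^+)|&\le C\sigma^4,\qquad & \ell_j(u^+)\cdot(\hat u^+-u^+)&\le-c\sigma^3 .
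\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Set $V(\tau):=S_{1+\tau}S_{-1}v$ for $\tau\geq -1$. We will only use $\theta=O(\sigma^3)$. Subtracting $\lambda_i(u^+)u$ from $f$ translates $V(\theta)$ by $O(\theta)$, so we may assume that
\[
\lambda_i(u^+)=0,\qquad\text{and hence}\qquad \lambda_i(u^-)=\sigma,\qquad \lambda:=\lambda_j(u^+)<0 .
\]
Put $w^-:=w(u^-)=\sigma+O(\sigma^2)$ and $\rho:=\sigma^{9/2}$. By Lemma~\ref{lem:beta}, $c\sigma^3\le\beta_j\le C\sigma^3$.

\medskip\noindent\textbf{I Comparison in $L^1$:}
The function $v$ differs from the pure shock by at most $\sigma^9$. In the Riemann problem for $-f$ with data $(u^-,u^+)$, only waves of size $O(\sigma^3)$ are shocks. Their Hugoniot curves differ from the integral curves by $O(\sigma^9)$. So the intermediate states are $\omega_k+O(\sigma^9)$, and a $k$-shock has speed $-\mu_k+O(\sigma^6)$. Thus $S_{-1}v-U(-1)$ is $O(\sigma^9)$ in $L^1$ on bounded intervals, and (S2) gives
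\begin{equation}\label{eq:fine}
\|V(\tau_0)-U(\tau_0)\|_{L^1(-1,1)}\le C\sigma^9 .
\end{equation}

Let $Z(\tau)$, $\tau\le0$, be the $i$-wave of $U$ alone, extended by the constants $\omega_i$ and $\omega_{i-1}$. It is a trajectory of the semigroup, and $|U(\tau_0)-Z(\tau_0)|\le C\sigma^3$. Using (S2) again,
\begin{equation}\label{eq:coarse}
\|V(\tau)-Z(\tau)\|_{L^1(-\sigma^3,\sigma^3)}\le C\sigma^6\qquad\text{for }\tau_0\le\tau\le0 .
\end{equation}
At these times the $i$-wave occupies the interval $[\sigma\tau,0]$, up to errors $O(\sigma^6)$ in the endpoints. Both $U(\tau_0)$ and $Z(\tau)$ satisfy $w=O(\sigma^4)$ to the right of this wave and $w=w^-+O(\sigma^4)$ to its left.

\medskip\noindent\textbf{II Marking the main wave:}
We have $v\in\CC(C)$, so two applications of Lemma~\ref{lem:ft} give $V(\tau_0)\in\CC(C')$. By \eqref{eq:fine} there are points
\[
x^+\in[\rho,2\rho],\qquad x^-\in[\sigma\tau_0-2\rho,\,\sigma\tau_0-\rho]
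\]
at which $|V(\tau_0)-U(\tau_0)|\le C\sigma^9/\rho\le\sigma^4$. The values of $w(V(\tau_0))$ at $x^\pm$ and at $\pm\infty$ therefore differ by $O(\sigma^4)$. Since the positive variation is $O(\sigma^4)$, the whole variation of $w(V(\tau_0))$ outside $(x^-,x^+)$ is $O(\sigma^4)$.

Start front tracking approximations $V_\nu$ at time $\tau_0$, with $x^\pm$ among the sampling points. For $\nu$ small and fine sampling, \eqref{eq:coarse} also holds for $V_\nu$. Mark the $i$-fronts issuing from the jumps between $x^-$ and $x^+$. By \eqref{eq:jumps} and Lemma~\ref{lem:ft}, the unmarked $i$-fronts have total strength $O(\sigma^4)$ at all times. In particular, a marked front always exists.

Let $Y^-(\tau)\le Y^+(\tau)$ be the positions of the leftmost and rightmost marked fronts. They move with speed $O(\sigma)$, and any jump of $Y^\pm$ shrinks the interval $[Y^-,Y^+]$. Lemma~\ref{lem:ft} and \eqref{eq:jumps} give $\TV^+(w(V_\nu))\le C\sigma^4$, $|y(V_\nu)|\le C\sigma^3$ and
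\begin{equation}\label{eq:outer}
\begin{aligned}
|V_\nu-u^+|&\le C\sigma^3, & |w(V_\nu)|&\le C\sigma^4 &&\text{for }x>Y^+(\tau),\\
|V_\nu-u^-|&\le C\sigma^3,\quad & |w(V_\nu)-w^-|&\le C\sigma^4 &&\text{for }x<Y^-(\tau).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{III The marked fronts merge:}
Let $\tau\in[\tau_0,0]$ and suppose that $Y^+(\tau)\ge2\rho$. Let $\alpha$ be the strength of this front. If $\alpha>0$, then $\alpha\le C\sigma^4$. If $\alpha<0$, the bound on $\TV^+$ gives $w(V_\nu)\ge|\alpha|/2-C\sigma^4$ on $(\rho,2\rho)$, where $w(Z)=O(\sigma^4)$. By \eqref{eq:coarse}, in either case
\[
|\alpha|\le C\sigma^6/\rho=C\sigma^{3/2}.
\]
In view of \eqref{eq:outer}, the front has speed $O(\sigma^{3/2})$. Since $Y^+(\tau_0)\le2\rho$ and $\sigma^{3/2}|\tau_0|=K_0\rho$, we conclude that $Y^+\le C\rho$ on $[\tau_0,0]$. In the same way, $Y^-$ has speed $\sigma+O(\sigma^{3/2})$ whenever $Y^-(\tau)\le\sigma\tau-2\rho$, and so $Y^-(\tau)\ge\sigma\tau-C\rho$. Hence $|Y^\pm(0)|\le C\rho$.

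Now let $\tau\ge0$. We have $\lambda_i(V_\nu)=w(V_\nu)+O(\sigma^2)$. So the speed of an $i$-front is the mean of the values of $w$ on its two sides, up to $O(\sigma^2)$. As long as $Y^-<Y^+$, it follows that
\[
\dot Y^--\dot Y^+=\tfrac12\big[w(Y^-{-})-w(Y^+{+})\big]+\tfrac12\big[w(Y^-{+})-w(Y^+{-})\big]+O(\sigma^2)\ge\frac\sigma4 .
\]
Here the first bracket is $\sigma+O(\sigma^2)$ by \eqref{eq:outer}, and the second is at least $-C\sigma^4$. Thus only one marked front is left from the time $\tau_1:=C\sigma^{7/2}$ on.

Let $\nu\to0$ along a subsequence. The marked front converges on $[\tau_1,1]$ to a Lipschitz curve $Y$ with $\dot Y=O(\sigma)$, and $V$ satisfies \eqref{eq:outer} with $Y^\pm=Y$. For times of order $\sigma^3$ we have $|Y|\le C\sigma^4$. Moreover,
\begin{equation}\label{eq:right}
|V(\tau,x)-u^+|\le C\sigma^3\qquad\text{for }\tau_0\le\tau\le\beta_j/|\lambda|,\quad x\ge C\sigma^4 .
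\end{equation}

\medskip\noindent\textbf{IV The strength of the new shock:}
For almost every $\theta\in[\tau_1,1]$, the limits $\hat u^\pm:=V(\theta,Y(\theta)\pm)$ satisfy the Rankine--Hugoniot condition with speed $\dot Y(\theta)=O(\sigma)$. By \eqref{eq:outer} they form an $i$-shock, and the second and third estimates in \eqref{eq:loop} hold.

The left state of the $i$-shock with right state $a$ and strength $\sigma$ has the form $a+\sigma H(\sigma,a)$, where $H$ is smooth and $H(0,a)=r_i(a)$. The bounds on $w$ in \eqref{eq:outer} give
\[
\hat\sigma\,\ell_i(u^+)\cdot H(\hat\sigma,\hat u^+)=\sigma\,\ell_i(u^+)\cdot H(\sigma,u^+)+O(\sigma^4).
\]
Replacing $\hat u^+$ by $u^+$ changes the left side by $O(\sigma^4)$. The function $\sigma\mapsto\sigma\,\ell_i(u^+)\cdot H(\sigma,u^+)$ has derivative close to $1$. Hence $|\hat\sigma-\sigma|\le C\sigma^4$.

\medskip\noindent\textbf{V The displacement of the right state:}
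Let $\phi:=\ell_j(u^+)\cdot(V-u^+)$. In the variables $\tau$ and $\xi:=x-\lambda\tau$ it satisfies
\begin{equation}\label{eq:phi}
\partial_\tau\phi+\partial_\xi g=0,\qquad g:=\ell_j(u^+)\cdot\big(f(V)-f(u^+)\big)-\lambda\phi=O(|V-u^+|^2).
\end{equation}
The shock curve becomes $\xi=\Xi(\tau):=Y(\tau)-\lambda\tau$, with $\dot\Xi=|\lambda|+O(\sigma)>0$. For $m=1,2$ set
\[
\theta_m:=\frac{m\beta_j}{10|\lambda|},\qquad \xi_m:=\Xi(\theta_m)=\frac{m\beta_j}{10}+O(\sigma^4).
\]
Note that $\theta_1/2>\tau_1$ for small $\sigma$. Consider the region
\[
D:=\{\xi_1<\xi<\xi_2,\ \tau_0<\tau<\Xi^{-1}(\xi)\}.
\]
Its points with $\tau\ge\theta_1/2$ lie to the right of $Y$. Its other points satisfy $x\ge c\sigma^3$, so \eqref{eq:right} applies to them. Therefore $g=O(\sigma^6)$ in $D$. Integrating \eqref{eq:phi} over $D$, whose height is $O(\sigma^3)$, we obtain
\begin{equation}\label{eq:strip}
\int_{\theta_1}^{\theta_2}\phi(\theta,Y(\theta)+)\,\dot\Xi(\theta)\,\dd\theta=\int_{\xi_1}^{\xi_2}\phi(\tau_0,\xi+\lambda\tau_0)\,\dd\xi+O(\sigma^9).
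\end{equation}

By \eqref{eq:fine} we may replace $V(\tau_0)$ by $U(\tau_0)$ on the right. Since $j<i$, the states $\omega_0,\dots,\omega_j$ lie within $C\sigma^3$ of $u^+$. Thus $\mu_j=\lambda+O(\sigma^3)$ and $\ell_j(u^+)\cdot(\omega_{j-1}-u^+)=O(\sigma^6)$. The interval of integration lies inside the $j$-wave \eqref{eq:fan}, and on it
\[
\ell_j(u^+)\cdot\big(U(\tau_0,\xi+\lambda\tau_0)-u^+\big)=\xi-\frac{\beta_j}2+O(\sigma^6)\le-\frac{3\beta_j}{10}+O(\sigma^4).
\]
Divide \eqref{eq:strip} by $\xi_2-\xi_1\ge c\sigma^3$. We find that $\phi(\theta,Y(\theta)+)\le-\beta_j/4$ for $\theta$ in a subset of $[\theta_1,\theta_2]$ of positive measure. This is the last estimate in \eqref{eq:loop}.
\end{proof}

The threshold $\sigma_*$ depends on $\K$. To treat all compact sets with one initial datum, we also need to be able to weaken a shock.

\begin{lemma}\label{lem:weaken}
Let $j\ne i$ be genuinely nonlinear families with $b_{ji}(\bar u)<0$. Suppose that $v$ has at $x=0$ an $i$-shock of strength $\sigma$ with states sufficiently close to $\bar u$, and that $\TV(v;\R\setminus\{0\})\le\sigma^9$. Then, for almost every $d>0$, the function $S_{-d}v$ has in $[-Cd,Cd]$ a shock of the family of $r_j$ which is admissible for $-f$. Its strength lies between $c\sigma^3$ and $C\sigma^3$, and its states lie within $C\sigma$ of $u^+$.
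\end{lemma}

\begin{proof}
Use front tracking for $-f$, keeping the jump at the origin exact. The fronts issuing from the origin do not approach one another. So the interaction potential, and with it the sum of all errors \eqref{eq:interaction}, is $O(\sigma^9)$. Call these fronts and their continuations primary. The remaining fronts have total strength $O(\sigma^9)$ at all times. At time $d$, the primary $k$-fronts lie within $C\sigma d$ of $-\lambda_k(u^+)d$. There is exactly one primary $j$-front, a shock of strength $\beta_j+O(\sigma^9)$. In the limit we obtain a jump $\beta_jr_j(u^+)+O(\sigma^4)$ along a Lipschitz curve of speed $-\lambda_j(u^+)+O(\sigma)$. It satisfies the Rankine--Hugoniot condition for almost every $d$, and it is admissible for $-f$ because $\beta_j>0$.
\end{proof}

\section{Iteration and proof of the instability}\label{sec:5}

We now apply Proposition~\ref{prop:loop} on smaller and smaller scales. A path has \emph{increments} $(d_1,\dots,d_N)$ if it is linear on $N$ consecutive time intervals, starting at $t=0$, and changes by $d_1,\dots,d_N$ on them. The lengths of these intervals play no role in Definition~\ref{def:sol}.

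\begin{proof}[Proof of Theorem \ref{thm:main} 2)]
The reflection $x\mapsto-x$ replaces $f$ by $-f$. It reverses the order of the families and the signs of their normalized eigenvectors, so it leaves \eqref{eq:b} unchanged. We may therefore assume that $j<i$.

Apply Proposition~\ref{prop:loop} on a closed ball around $\bar u$ on which $b_{ji}<0$. Let $\K$ be a smaller concentric ball on which $|\ell_j-\ell_j(\bar u)|\le c/(2C)$, and put $\Phi(u):=-\ell_j(\bar u)\cdot u$. For $u^+\in\K$, \eqref{eq:loop} implies, with some $c_0>0$,
\begin{equation}\label{eq:lyap}
\Phi(\hat u^+)\ge\Phi(u^+)+c_0\sigma^3 .
\end{equation}

\medskip\noindent\textbf{I One stage of the construction:}
Suppose that, after certain increments, every $\K$-valued solution agrees near a point $x_k$ with a given function of bounded variation. Suppose that this function has at $x_k$ an $i$-shock of strength $\sigma_k\le\sigma_*$ with right state $u_k^+\in\K$. For $k=0$ this holds with the function $u_0$.

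Choose $r>0$ so small that the agreement holds on $(x_k-r,x_k+r)$, and that the variation on this interval, with $x_k$ removed, is at most $\sigma_k^9$. Let $v$ be the extension by constants outside the interval. Let $0<d<r/(3\Lambda+1)$ and $\theta\in(0,1)$, and append the increments $-d$ and $(1+\theta)d$. By Definition~\ref{def:sol}, every $\K$-valued solution then agrees with $S_{(1+\theta)d}S_{-d}v$ on a neighbourhood of $[x_k-d,x_k+d]$.

We apply Proposition~\ref{prop:loop} after a dilation by $d$. For every such $d$, and for $\theta$ in a set of positive measure, we obtain a new $i$-shock at a point $x_{k+1}$ of this interval. Its strength $\sigma_{k+1}$ and right state $u^+_{k+1}$ are related to $\sigma_k$ and $u_k^+$ by \eqref{eq:loop}.

\medskip\noindent\textbf{II The right state leaves $\K$:}
As long as $u_0^+,\dots,u_k^+\in\K$, \eqref{eq:lyap} and \eqref{eq:loop} give
\[
\sum_{m<k}\sigma_m^3\le\frac1{c_0}\Big(\max_\K\Phi-\min_\K\Phi\Big),\qquad \Big|\log\frac{\sigma_k}{\sigma_0}\Big|\le C\sum_{m<k}\sigma_m^3\le C_\K .
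\]
If $\sigma_0\le e^{-C_\K}\sigma_*$, then $\sigma_k\le\sigma_*$ and the construction continues. Since also $\sigma_k\ge e^{-C_\K}\sigma_0$, the right state leaves $\K$ after at most $N$ stages, where $N\le C\sigma_0^{-3}$ is fixed. At that time a $\K$-valued solution would take values outside the closed set $\K$ on an interval. So no such solution exists.

\medskip\noindent\textbf{III The successful increments have positive measure:}
Let $A_k\subset\R^{2k}$ be the set of increments for which $k$ stages can be carried out, where arbitrary increments are allowed once the right state has left $\K$. Membership in $A_k$ means that there exist finitely many radii $r$ and points $x_m$ satisfying the conditions above. These conditions are Borel, because $S$ is continuous and variations and one-sided limits are Borel functions of a profile. Thus $A_k$ is the projection of a Borel set, and so it is Lebesgue measurable. Step I and Fubini's theorem show by induction that every $A_k$ has positive measure. Fix a Borel set $A\subset A_N$ of positive measure.

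The datum $u_0$ is invariant under dilations. Hence no path whose first $2N$ increments lie in $\varepsilon A$, $\varepsilon>0$, has a $\K$-valued solution up to the end of these increments.

\medskip\noindent\textbf{IV Conclusion:}
Every continuous path is a uniform limit of piecewise linear paths that begin with increments in $\varepsilon A$, performed in a short time. This proves (a).

For (b), let $\mathcal E_m$ be the event that the first $2N$ increments of $W^m$ lie in $2^{-m/2}A$. Its probability is the standard Gaussian measure of $A$, which is positive and independent of $m$. So $\limsup_m\mathcal E_m$ has positive probability. Since $\mathcal E_m$ depends only on $W|_{[0,2N2^{-m}]}$, this probability equals one by Blumenthal's zero-one law. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
The eigenvalues of \eqref{eq:euler} are $-\mathsf c,0,\mathsf c$, where $\mathsf c^2=\gamma p/\mathsf v$. The second family is linearly degenerate and the other two are genuinely nonlinear. The symmetry $(x,\mathsf u)\mapsto(-x,-\mathsf u)$ exchanges the families $1$ and $3$. So $b_{13}$ and $b_{31}$ have the same sign, and we may assume that $u_0$ is a $3$-shock.

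By Galilean invariance we compute at $\mathsf u=0$. Up to positive factors,
\[
r_1=(1,\mathsf c,-p),\qquad r_3=(-1,\mathsf c,p),\qquad \ell_1=\dd\mathsf u-\frac{\dd p}{\mathsf c},
\qquad\text{where }\ \dd p=\frac{(\gamma-1)\,\dd E-p\,\dd\mathsf v}{\mathsf v}.
\]
Differentiating $f$ twice along the straight line with direction $r_3$ gives
\[
D^2f(r_3,r_3)=\Big(0,\ \frac{(3-\gamma)\mathsf c^2}{\mathsf v},\ 2\mathsf c^3\Big),\qquad
\ell_1\cdot D^2f(r_3,r_3)=\frac{\mathsf c^2}{\mathsf v}\,(5-3\gamma).
\]
Thus $b_{13}$ and $b_{31}$ have the sign of $5-3\gamma$ throughout $\Omega$. For $\gamma<5/3$ the claim follows from Theorem~\ref{thm:main} 1).

Let $\gamma>5/3$ and let $\K$ be compact. We have $Dp\,r_1<0$ and $Dp\,r_2=0$. So \eqref{eq:loop}, with $i=3$ and $j=1$, implies \eqref{eq:lyap} on all of $\K$ with $\Phi=p$, once $\sigma_*$ is small enough. The preceding proof therefore applies as soon as the solution contains a $3$-shock of strength at most $e^{-C_\K}\sigma_*$.

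To produce such a shock, localize as in Step I and apply Lemma~\ref{lem:weaken} twice: first to $f$, and then to $-f$ with the two acoustic families exchanged. For almost every sufficiently small negative increment, followed by almost every sufficiently small positive one, a $3$-shock of strength $\sigma$ gives rise to a $3$-shock of strength comparable to $\sigma^9$. The states move by at most $C\sigma$. These constants depend only on $\bar u$ and $\gamma$. We can thus repeat the procedure any finite number of times while staying close to $\bar u$. Adding these stages at the beginning of the construction leaves Steps III and IV unchanged.
\end{proof}

\section{Triangular systems: Counterexamples on general approximations}\label{sec:6}

For a triangular system, the solution driven by a piecewise linear path can be obtained globally from Kruzhkov's theory, one component after the other. This allows us to follow paths with arbitrarily many loops. Throughout this section, ``solution'' refers to this construction.

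\subsection{Loss of bounds for every approximation of Brownian motion}

Let $G(q):=q+q^2/2$ and $0<a<1$, and consider
\begin{equation}\label{eq:tri}
f(u_1,u_2)=\Big(\frac{u_1^2}2,\ G\Big(u_2-\frac{u_1^2}2\Big)+\frac{u_1^3}3\Big),\qquad u_0(x)=\Big(-a\sgn x,\ \frac{a^2}2\Big).
\end{equation}
With $q:=u_2-u_1^2/2$, the eigenvalues are $u_1$ and $1+q$. Both families are genuinely nonlinear, and $b_{21}(0)=-1$. For a piecewise linear path, the first component is
\[
u_1(t,x)=-\sgn(x)\min\Big\{a,\frac{|x|}{M(t)-z(t)}\Big\}.
\]
It dissipates the entropy $u_1^2/2$ only at $x=0$, and only while $M$ increases. The second equation therefore becomes
\begin{equation}\label{eq:q}
\partial_tq+\dot z\,\partial_xG(q)=\alpha\dot M\,\delta_0,\qquad q(0)=0,\qquad \alpha:=\tfrac23a^3 .
\end{equation}
While $z<M$, $q$ is a Kruzhkov solution on the line. While $M$ increases, it is a Kruzhkov solution on each half line, with inflow condition $G(q(t,0+))=G(q(t,0-))+\alpha$. This evolution preserves nonnegativity and the order of nonnegative solutions. In particular $G'(q)\ge1$, and the system remains strictly hyperbolic.

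\medskip\noindent\textbf{Proof strategy:}
An \emph{excursion} is a maximal time interval on which $z<M$, and its \emph{depth} is the maximum of $M-z$ on it. Lemma~\ref{lem:robust} shows that one deep excursion raises $q$ near the origin, however many shallow excursions precede it. Iterating it gives an open set of paths for which $q$ becomes large.

\begin{lemma}\label{lem:robust}
Let $m\ge0$ and define $m'>m$ by $G(m')=G(m)+\alpha$. There are $R,\rho,\eta>0$ with the following property. Suppose that $q\ge m$ on $[-R,R]$ at a time when $z=M$. Suppose that $M$ then increases by $\theta\in[1,2]$ while all excursions have depth at most $\eta$, and that an excursion of depth $d\in[1,2]$ follows. Then, at the end of this excursion,
\[
q\ge m+\tfrac14(m'-m)\quad\text{on }[-\rho,\rho].
\]
\end{lemma}

\begin{proof}
By comparison, and taking $R$ large, we may start from a compactly supported Lipschitz profile. We let it rise from $0$ to $m$ with slope at most $1/2$, equal $m$ on $[-2m-4,2m+4]$, and decrease afterwards.

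We work with $h(x):=\int_{-\infty}^xq$. During an excursion, $h$ is the viscosity solution of $\partial_th+\dot z\,G(\partial_xh)=0$. Since $G$ is convex, a piece of the path that runs from its maximum to its minimum, or conversely, may be replaced by a straight segment \cite{HKRS,GGLS}. An excursion of depth $d$ thus acts as the backward evolution for time $d$ followed by the forward one. By the Hopf--Lax formula the result is
\[
E_dh=\text{the smallest function above $h$ whose second derivative is at most }1/d .
\]
In particular, $E_d$ preserves order, commutes with constants, and satisfies $E_dh\ge h$.

While $M$ increases, we use $M$ as the time variable. Then $h$ solves
\begin{equation}\label{eq:hj}
\partial_Mh+G(\partial_xh)=\alpha\chi(x)
\end{equation}
with $\chi=\one_{x>0}$. All characteristics move to the right. Hence nondecreasing solutions of \eqref{eq:hj} are ordered if their data and their sources are: one applies the usual comparison principle first to the left of the jump of $\chi$, and then to its right.

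Let $h^1$ be the profile just before the deep excursion, and let $h^0$ be the profile obtained when the shallow excursions are left out. Then $h^1\ge h^0$. For $\kappa>0$, let $\bar h$ solve \eqref{eq:hj} with the same initial profile and with a smooth nondecreasing $\chi$ satisfying $\one_{x>0}\le\chi\le\one_{x>-\kappa}$. Up to time $2$ we have $\partial_x^2\bar h\le\frac12+2\alpha\|\chi''\|_\infty$. If $\eta$ is small depending on $\kappa$, the shallow excursions therefore leave $\bar h$ unchanged, and so $h^1\le\bar h(\theta)$. In turn, $\bar h$ lies below the solution with source $\alpha\one_{x>-\kappa}$. By translation, that solution differs from $h^0$ at time $\theta$ by at most $(m+m')\kappa$. Consequently,
\begin{equation}\label{eq:pinch}
0\le E_dh^1-E_dh^0\le(m+m')\kappa .
\end{equation}

The derivative of $h^0$ equals $m$ on $(-1,0)$ and $m'$ on $(0,1)$, and $\partial_x^2h^0\le1/2\le 1/d$ away from $0$. Since $m'-m\le\alpha<1$, the operator $E_d$ only rounds off the corner at $0$:
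\[
\partial_xE_dh^0=\frac{m+m'}2+\frac xd\qquad\text{for }|x|\le\frac{(m'-m)d}2 .
\]
On this interval $E_dh^1-E_dh^0$ is concave. By \eqref{eq:pinch}, its derivative is at most $C(m,a)\kappa$ in absolute value for $|x|\le\rho:=(m'-m)/8$. There $\partial_xE_dh^0\ge m+\frac38(m'-m)$, and the claim follows for $\kappa$ small.
\end{proof}

\begin{cntexample}\label{cex:brownian}
Consider \eqref{eq:tri}. Almost surely, the following holds for every $T>0$ and every sequence of piecewise linear paths $z^l$ converging to $W$ uniformly on $[0,T]$: the corresponding solutions satisfy
\[
\lim_{l\to\infty}\|u^l\|_{L^\infty([0,T]\times\R)}=\infty .
\]
\end{cntexample}

\begin{proof}
Let $m_0=0$ and $m_{k+1}=m_k+\frac14(m_k'-m_k)$. Then $m_k\to\infty$, since $m'-m$ is bounded below on bounded sets. Let $R_k,\rho_k,\eta_k$ be given by Lemma~\ref{lem:robust} for $m=m_k$. Choose scales $\varepsilon_k>0$ with $\varepsilon_{k+1}R_{k+1}\le\varepsilon_k\rho_k$.

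Fix $N$. Let $\zeta$ be a path on $[0,1]$ with increments $\frac32\varepsilon_k,-\frac32\varepsilon_k,\frac32\varepsilon_k$ for $k=0,\dots,N-1$, followed by a final increment $1$. Let $z$ be piecewise linear with $\sup_{[0,1]}|z-\zeta|<\delta$, where $\delta$ is small. Then $z$ has $N$ excursions whose levels and depths are within $2\delta$ of those of $\zeta$, and its other excursions on $[0,1]$ have depth at most $4\delta$. Equation \eqref{eq:q} is invariant under simultaneous dilations of $z$ and $x$. So, if $\delta$ is small enough, Lemma~\ref{lem:robust} applies successively at the scales $\varepsilon_0,\dots,\varepsilon_{N-1}$. We obtain $\|q\|_{L^\infty}\ge m_N$.

The events $\{\sup_{t\le1}|2^kW(4^{-k}t)-\zeta(t)|<\delta\}$ have the same positive probability for all $k$. By Blumenthal's zero-one law, almost surely infinitely many of them occur. Fix such a $k$ with $4^{-k}\le T$. For large $l$ the same strict inequality holds with $z^l$ in place of $W$. By scaling, $\liminf_l\|q^l\|_{L^\infty}\ge m_N$. Since $N$ is arbitrary, the claim follows.
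\end{proof}

\subsection{Loss of continuity for bounded solutions}

In the last example a linearly degenerate family records the entropy dissipated by the other family, whose flux has an inflection point. Let $a>0$ and consider the strictly hyperbolic system
\begin{equation}\label{eq:cubic}
f(u_1,u_2)=\Big(u_1+u_1^3,\ \frac{u_1^2}2+\frac{3u_1^4}4\Big),\qquad
u_1(0)=a\,\one_{x<0}-\frac a3\,\one_{x>0},\qquad u_2(0)=\frac{u_1(0)^2}2 .
\end{equation}

\begin{cntexample}\label{cex:L1}
There are piecewise linear paths $z^l$, uniformly Lipschitz and converging uniformly to $z(t)=t$, such that the solutions of \eqref{eq:cubic} are uniformly bounded and $u^l(1)$ does not converge to $u(1)$ in $L^1_{\rm loc}$.
\end{cntexample}

\begin{proof}
Put $F(\xi)=\xi+\xi^3$. The second component of $f$ is the entropy flux of $u_1^2/2$. So $e:=u_2-u_1^2/2$ starts from $0$, and $\partial_te\ge0$ is the entropy dissipation of $u_1$.

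On $[-a/3,a]$, the difference between $F$ and its chord is
\begin{equation}\label{eq:chord}
(\xi-a)(\xi+a/3)(\xi+2a/3).
\end{equation}
It is negative in the interior and has simple zeros at both ends. For $z(t)=t$, the function $u_1$ is therefore a single shock, of speed $s=1+7a^2/9$. Thus $e=e_0\one_{0<x<st}$ for a constant $e_0>0$.

Now follow the increments $1,-1,L$. The first adds $e_0$ to $e$ on $(0,s)$. During the second, the jump splits into a rarefaction from $a$ to $a/6$ and a shock from $a/6$ to $-a/3$. This shock moves to the left with speed $1+a^2/12$ and adds a constant $e_1>0$ to $e$ on its way. From then on $e\ge e_0+e_1$ on $(s-1,s)$.

At the end of the second increment, $u_1$ is decreasing and has a bounded generalized inverse $X$ on $[-a/3,a]$. By Hopf's formula, the inverse after the third increment is the derivative of the concave envelope of $\xi\mapsto\int_0^\xi X+LF(\xi)$. By \eqref{eq:chord}, this envelope is affine if $L\ge1$ is large. So $u_1$ is again the original shock, and by conservation it is located at $x=sL$.

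Let $\zeta$ repeat these three increments, each cycle taking time $L$, and set $z^l(t):=\zeta(lt)/l$. These paths are uniformly Lipschitz and converge uniformly to $t$. During each increment, $u_1(\cdot,x)$ is monotone in time and all shocks have speed at least $1$ relative to the path. So $e(\cdot,x)$ grows by at most $Ca^3$. Each point $x$ is affected by a bounded number of cycles, and hence the solutions are uniformly bounded. Finally, $e^l(1)\ge e_0+e_1$ on a subset of $[0,s]$ of measure at least $\lfloor l/L\rfloor/l$, whereas $e(1)\le e_0$. Therefore
\[
\liminf_{l\to\infty}\|e^l(1)-e(1)\|_{L^1(0,s)}\ge e_1/L>0 .\qedhere
\]
\end{proof}

\end{document}
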